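\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Recurrent sequences of Hadamard triples]{Recurrent sequences of Hadamard triples generate spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C30, 28A80; Secondary 42A85, 52C22.}
\keywords{Hadamard triples, random convolution, quasi-product form, spectral measure}

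\begin{abstract}
Let $\mu$ be the infinite convolution generated by a sequence of Hadamard triples on $\br^d$. We prove that $\mu$ is spectral whenever it is a weak limit point of its own rescaled tails. Constant sequences give the theorem of Dutkay, Haussermann and Lai. Stationary sequences give almost sure spectrality of random convolutions in every dimension. We also prove the conjecture of Dutkay and Lai on common spectra, and we arrange two planar triples in a sequence none of whose tails is spectral.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Borel probability measure $\mu$ on $\br^d$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, if the functions $e^{2\pi i\ip{\lambda}{x}}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$. The subject began with Fuglede \cite{Fug74}. He proved that normalized Lebesgue measure on a set tiling by a lattice $\Gamma$ has the dual lattice $\Gamma^*$ as a spectrum, and he conjectured that spectral sets and translational tiles are the same. Tao \cite{Tao04} disproved the conjecture. In the meantime Jorgensen and Pedersen \cite{JP98} had found spectral Cantor measures, by iterating a finite configuration of the following kind.

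\begin{definition}
Let $R$ be a nonsingular $d\times d$ integer matrix and let $B,L\subset\bz^d$ be nonempty finite sets of equal size. We call $(R,B,L)$ a \emph{Hadamard triple} if the matrix
$$(\#B)^{-1/2}\big[e^{2\pi i\ip{R^{-1}b}{\ell}}\big]_{\ell\in L,\,b\in B}$$
is unitary. We do not require $R$ to be \emph{expansive}, that is, to have all its eigenvalues outside the closed unit disc.
\end{definition}

\begin{definition}
Write $\delta_A$ for the uniform probability measure on a finite set $A$. A sequence of Hadamard triples $(R_n,B_n,L_n)_{n\ge1}$ \emph{generates} $\mu$ if
\begin{equation}\label{conv}
\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\delta_{(R_3R_2R_1)^{-1}B_3}*\cdots,
\end{equation}
the partial products converging weakly to the probability measure $\mu$. The $n$-th \emph{tail} $\nu_n$ is the measure generated by $(R_j,B_j,L_j)_{j>n}$, so $\nu_0=\mu$. The sequence is \emph{recurrent} if some subsequence of $(\nu_n)$ converges weakly to $\mu$.
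\end{definition}

A constant sequence with an expansive matrix generates a self-affine measure. Such measures are spectral, by {\L}aba and Wang \cite{LaW02} for $d=1$ and by Dutkay, Haussermann and Lai \cite{DHL19} for all $d$. General sequences, first considered by Strichartz \cite{Str00}, can fail: if $R_n=2$, $B_1=\{0,1\}$ and $B_n=\{0,3\}$ for $n\ge2$, then $\mu$ is not spectral \cite[Example 1.8]{DL17}. Our main result is that recurrence can take the place of self-affinity.

\begin{theorem}\label{thmain}
If a recurrent sequence of Hadamard triples on $\br^d$ generates $\mu$, then $\mu$ is spectral. It has a spectrum in $k^{-1}\bz^d$ for some integer $k\ge1$.
\end{theorem}

The matrices need not commute or be expansive, infinitely many different triples may occur, and the support of $\mu$ may be unbounded.

\medskip

For a sequence $\omega$ of triples, let $\mu_\omega$ be the measure it generates. Call a finite family of triples \emph{contracting} if the inverses of its matrices are all strict contractions for one norm on $\br^d$. This holds, for instance, when they share one expansive matrix. For sequences from such a family, $\mu_\omega$ exists, lives in a fixed compact set, and depends continuously on $\omega$.

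\begin{corollary}\label{cor}
\textup{(i)} Let $\omega$ be drawn from a finite contracting family. If every initial word of $\omega$ occurs infinitely often in $\omega$, then $\mu_\omega$ is spectral.

\textup{(ii)} Let $\omega$ be any stationary random sequence of Hadamard triples on $\br^d$. Almost surely, if $\mu_\omega$ exists, then it is spectral.
\end{corollary}

On the line, Li, Miao and Wang \cite{LMW} proved (ii) for independent choices from a finite family; see \cite{MLZ,MZ} for further random models. In $\br^d$, the closest general criterion concerns the set
$$\mathcal Z(\nu)=\{\xi:\widehat\nu(\xi+\ell)=0\text{ for all }\ell\in\bz^d\},\qquad
\widehat\nu(\xi)=\int e^{-2\pi i\ip{\xi}{x}}\,d\nu(x).$$
Building on \cite{DHL19,AFL19,LMW}, Li and Wang \cite{LiW} showed that $\mu$ has a spectrum in $\bz^d$ if $(R_n\cdots R_1)^{-1}\to0$ and some limit point $\nu$ of the tails has $\mathcal Z(\nu)=\emptyset$. This cannot apply when $\mathcal Z(\mu)\ne\emptyset$, which is the difficult case already in \cite{DHL19}.

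Dutkay and Lai \cite{DL17} proved the next statement when $d=1$, and when the digit sets are complete residue systems modulo $R\bz^d$. They conjectured it in general \cite[Conjecture 1.7]{DL17}.

\begin{theorem}\label{thcommon}
Let $R$ be expansive and let $(R,B(i),L)$, $0\le i<N$, be Hadamard triples on $\br^d$. Choose a sequence $\omega$ of them independently and uniformly at random. Then a single set $\Lambda$ is a spectrum of $\mu_\omega$ for almost every $\omega$.
\end{theorem}

In the non-spectral example above only the first triple is at fault. One might therefore hope that every sequence from a finite contracting family becomes spectral once finitely many terms are deleted. This is false. For complete digit sets we determine exactly when it holds.

\begin{theorem}\label{thexample}
There is a sequence formed from two Hadamard triples on $\br^2$, with the same expansive $R$, the same $L$, and complete digit sets, such that no tail $\nu_n$, $n\ge0$, is spectral.
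\end{theorem}

\begin{theorem}\label{thtile}
Consider a sequence from a finite contracting family in which $\#B_n=|\det R_n|$ for all $n$. The following are equivalent.
\begin{enumerate}
\item[(i)] Infinitely many tails are spectral.
\item[(ii)] For all large $n$, the translates $\nu_n*\delta_b$, $b\in B_n$, are mutually singular.
\item[(iii)] For all large $n$, $\nu_n$ is normalized Lebesgue measure on a lattice tile.
\end{enumerate}
\end{theorem}

We do not obtain a corresponding criterion for non-recurrent sequences with incomplete digit sets.

\medskip

As in \cite{DHL19}, we reduce to a quasi-product form and find a spectrum for the base and for the fibers separately. There the reduction comes from the invariant sets of a single transfer operator, through \cite{CCR}. We use instead the projection of $\nu_n$ to the torus. Its multiplicity is monotone in $n$ and semicontinuous under weak limits, so recurrence makes it constant, and its fibers then span an invariant subspace (Section 2). This subspace gives the quasi-product form (Section 3). A lattice for the fibers is found by periodic approximation and the tiling theorem of Lagarias and Wang \cite{LW97} (Section 4). The theorem of \cite{DHL19} is not assumed. Section 5 treats non-recurrent sequences.

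\section{Preliminaries}

We write $e(t)=e^{2\pi it}$ and $R^{-T}=(R^T)^{-1}$. The following standard facts are checked directly from the definition; see \cite{DHL19,LiW}. In a Hadamard triple the elements of $B$ are distinct modulo $R\bz^d$. One may translate $L$, or change its elements modulo $R^T\bz^d$, so we may assume $0\in L$. For $U\in GL_d(\bz)$, \emph{conjugating} each triple to $(URU^{-1},UB,U^{-T}L)$ preserves the Hadamard property and transforms spectra by $U^{-T}$. Finally, $(R_2R_1,\,R_2B_1+B_2,\,L_1+R_1^TL_2)$ is a Hadamard triple and both sums are direct. Thus the triples with indices $m+1,\dots,n$ merge into one triple $(R_{m,n},B_{m,n},L_{m,n})$, where $R_{m,n}=R_n\cdots R_{m+1}$ and $R_{n,n}=I$.

If $\Lambda$ gives an orthogonal family in $L^2(\mu)$, then $\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2\le1$ by Bessel's inequality. As in \cite{JP98}, $\Lambda$ is a spectrum if and only if equality holds for a dense set of $\xi$, because the corresponding exponentials are total in $L^2(\mu)$.

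\medskip

Let $b_n$ be independent and uniform on $B_n$. A series of independent terms that converges in law converges almost surely (L\'evy). Hence $X_n=\sum_{j>n}R_{n,j}^{-1}b_j$ is defined and has law $\nu_n$. For $m<n$ we have
\begin{equation}\label{X}
X_m=R_{m,n}^{-1}(b_{m,n}+X_n),
\end{equation}
where $b_{m,n}$ is uniform on $B_{m,n}$ and independent of $X_n$. Also $R_{0,n}^{-1}X_n\to0$ almost surely. With $M_{m,n}$ the Fourier transform of $\delta_{R_{m,n}^{-1}B_{m,n}}$,
\begin{equation}\label{FT}
\widehat\nu_m(\xi)=M_{m,n}(\xi)\,\widehat\nu_n(R_{m,n}^{-T}\xi).
\end{equation}

The first proposition is the equi-positivity argument of \cite{DHL19,AFL19,LiW}. We give the proof, since we need random digit sets and have no contraction hypothesis. Deterministic digit sets are a special case.

\begin{proposition}\label{prinv}
Fix $R_n$ and $L_n$. Let $B_n$ be independent random sets such that the $(R_n,B_n,L_n)$ are Hadamard triples and \eqref{conv} converges almost surely. Put $\Phi_n=\E|\widehat\nu_n|^2$. Suppose that $\Phi_n\to\Phi_0$ locally uniformly, and that for every $\eta\in\br^d$ some $\ell\in\bz^d$ satisfies $\Phi_0(\eta+\ell)>0$. Then a fixed set $\Lambda\subset\bz^d$ is almost surely a spectrum of $\mu$.
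\end{proposition}

\begin{proof}
By compactness of $[0,1]^d$ there is $\varepsilon\in(0,\frac12]$ such that, for all large $n$, every $\eta$ has some $\ell\in\bz^d$ with $\Phi_n(\eta+\ell)\ge2\varepsilon$. Moreover
\begin{equation}\label{small}
\sup_\eta|\Phi_n(\eta+R_{0,n}^{-T}\xi)-\Phi_n(\eta)|\le2\,\E\big|e(\ip{\xi}{R_{0,n}^{-1}X_n})-1\big|\longrightarrow0
\end{equation}
locally uniformly in $\xi$.

Start with $n_0=0$ and $\Lambda_0=\{0\}$. Given $n_{j-1}$ and $\Lambda_{j-1}$, take $n=n_j>n_{j-1}$ so large that the first assertion holds and the left side of \eqref{small} is at most $\varepsilon$ for $|\xi|\le j+\max_{\lambda\in\Lambda_{j-1}}|\lambda|$. The set $\Lambda_{j-1}+R_{0,n_{j-1}}^TL_{n_{j-1},n}$ contains $\Lambda_{j-1}$. Change each of its other elements $\lambda$ modulo $R_{0,n}^T\bz^d$ so that $\Phi_n(R_{0,n}^{-T}\lambda)\ge2\varepsilon$, and call the resulting set $\Lambda_j$. Then $(R_{0,n},B_{0,n},\Lambda_j)$ is a Hadamard triple, and \eqref{small} gives
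$$\Phi_{n_j}\big(R_{0,n_j}^{-T}(\xi+\lambda)\big)\ge\varepsilon\qquad(\lambda\in\Lambda_j,\ |\xi|\le j).$$

By \eqref{FT}, $\Lambda=\bigcup_j\Lambda_j$ is orthogonal for $\mu$. Fix $\xi$, and let $Q_j$ and $Q\le1$ be the sums of $\Phi_0(\xi+\lambda)$ over $\Lambda_j$ and over $\Lambda$. For $i>\max(j,|\xi|)$, independence and \eqref{FT} give
$$Q-Q_j\ge\varepsilon\sum_{\lambda\in\Lambda_i\setminus\Lambda_j}\E|M_{0,n_i}(\xi+\lambda)|^2
=\varepsilon\Big(1-\sum_{\lambda\in\Lambda_j}\E|M_{0,n_i}(\xi+\lambda)|^2\Big).$$
Letting $i\to\infty$ yields $Q-Q_j\ge\varepsilon(1-Q_j)$, and letting $j\to\infty$ yields $Q=1$. So, almost surely, Bessel's inequality is an equality at every rational $\xi$.
\end{proof}

We return to a deterministic sequence and introduce the main tool. For a probability measure $\nu$, put
$$\widetilde\nu=\sum_{v\in\bz^d}\nu*\delta_v,\qquad p_\nu=\frac{d\nu}{d\widetilde\nu},\qquad \phi(\nu)=\int p_\nu\,d\nu .$$
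The measure $\widetilde\nu$ is locally finite and $\bz^d$-invariant. We have $\sum_vp_\nu(x+v)=1$ almost everywhere, and we fix a nonnegative Borel version for which this holds everywhere. If $X$ has law $\nu$, then $\int g\,d\widetilde\nu=\E\sum_vg(X+v)$ for $g\ge0$. In particular, a property holding $\widetilde\nu$-almost everywhere holds almost surely at every point of $X+\bz^d$. We abbreviate $p_{\nu_n}$ to $p_n$.

\begin{lemma}\label{lemmono}
For $m<n$ we have $p_m(X_m)\ge p_n(X_n)$ almost surely, so $\phi(\nu_m)\ge\phi(\nu_n)$. If $\phi(\nu_m)=\phi(\nu_n)$, then
\begin{equation}\label{refine}
p_m(x)=\sum_{b\in B_{m,n}}p_n(R_{m,n}x-b)\qquad\text{for $\widetilde\nu_m$-almost every }x.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_{m,n}$ and $B=B_{m,n}$. Let $g(x)$ be the right side of \eqref{refine}, and put $s(x)=\sum_vg(x+v)$. The vectors $Rv-b$, with $v\in\bz^d$ and $b\in B$, are distinct, so $s\le1$. Let $\rho$ be the image of $\widetilde\nu_n/\#B$ under $R^{-1}$; it is $\bz^d$-invariant. By \eqref{X}, $\nu_m=g\rho$. Hence $\widetilde\nu_m=s\rho$ and $p_m=g/s$ almost everywhere. Therefore, almost surely,
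$$p_m(X_m)=g(X_m)/s(X_m)\ge g(X_m)\ge p_n(X_n)>0 .$$
Equality of expectations forces $s(X_m)=1$ almost surely. As $s$ is periodic, $s=1$ holds $\widetilde\nu_m$-almost everywhere.
\end{proof}

Call the sequence of triples \emph{stable} if $\phi(\nu_n)$ does not depend on $n$.

\begin{proposition}\label{prstable}
For a stable sequence there are an integer $k\ge1$ and Borel sets $T_n$, each meeting every coset of $\bz^d$ in at most $k$ points, such that $\nu_n=\frac1k\widetilde\nu_n|_{T_n}$. The random set
$$F_n=\{v\in\bz^d:X_n+v\in T_n\}$$
almost surely has $k$ elements. Let $\F_n=\{F:\PP(F_n=F)>0\}$ and $\Delta_n=\bigcup_{F\in\F_n}F$. Then for $m<n$:
\begin{enumerate}
\item[(i)] For each $F\in\F_n$ and $b\in B_{m,n}$ there is $F^b\in\F_m$ with
\begin{equation}\label{types}
\one_{F^b}(v)=\sum_{b'\in B_{m,n}}\one_F(R_{m,n}v+b-b')\qquad(v\in\bz^d).
\end{equation}
\item[(ii)] For each $w\in\Delta_n$ there is a permutation $\sigma_w$ of $B_{m,n}$ with
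\begin{equation}\label{perm}
R_{m,n}^{-1}\big(w+\sigma_w(b)-b\big)\in\Delta_m\qquad(b\in B_{m,n}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemmono}, $p_0(X_0)=p_n(X_n)$ almost surely for every $n$. Since $X_n$ depends only on $(b_j)_{j>n}$, Kolmogorov's zero--one law shows that this variable is a constant $c>0$. Thus $p_n\in\{0,c\}$ holds $\widetilde\nu_n$-almost everywhere, and $\sum_vp_n(x+v)=1$ forces $c=1/k$ with $k$ an integer. Take $T_n=\{p_n=1/k\}$. Then $p_n(X_n+v)=\frac1k\one_{F_n}(v)$ almost surely, which gives the first assertions.

Evaluating \eqref{refine} at $X_m+v$ gives \eqref{types} with $F_m,F_n,b_{m,n}$ in place of $F^b,F,b$. As $F_n$ and $b_{m,n}$ are independent, every pair $(F,b)$ occurs with positive probability. This proves (i).

For (ii), choose $F\in\F_n$ containing $w$ and sum \eqref{types} over $v$. The vectors $R_{m,n}v+b-b'$ are distinct and $\#F^b=\#F$. So $w=R_{m,n}v+b-b'$ for exactly one pair $(v,b')$, and then $v\in F^b$. Put $\sigma_w(b)=b'$. This map is injective because $b'\equiv b-w$ modulo $R_{m,n}\bz^d$.
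\end{proof}

After merging consecutive triples, a recurrent sequence satisfies $\nu_n\to\mu$.

\begin{proposition}\label{prrec}
If $\nu_n\to\mu$ weakly, then the sequence is stable and $\PP(F_n=F)\to\PP(F_0=F)$ for every $F$. In particular, each $F\in\F_0$ lies in $\F_n$ for all large $n$.
\end{proposition}

\begin{proof}
For a real $f\in C_c(\br^d)$, the functional
$$I_f(\nu)=\int\Big(2f(x)-\sum_vf(x+v)^2\Big)\,d\nu(x)$$
is weakly continuous. Expanding the square shows that
\begin{equation}\label{square}
\phi(\nu)-I_f(\nu)=\|p_\nu-f\|^2_{L^2(\widetilde\nu)} .
\end{equation}
Given $\varepsilon>0$, choose $f$ with $\phi(\mu)-I_f(\mu)<\varepsilon^2$. For $n=0$ and for all large $n$,
$$\phi(\mu)-\varepsilon^2<I_f(\nu_n)\le\phi(\nu_n)\le\phi(\mu).$$
Since $\phi(\nu_n)$ is non-increasing and $\varepsilon$ is arbitrary, the sequence is stable.

For the same $n$, \eqref{square} gives $\E\|\frac1k\one_{F_n}-f(X_n+\cdot)\|^2<\varepsilon^2$, with the norm taken in $\ell^2(\bz^d)$. The function $h(q)=\max(0,1-\|kq-\one_F\|)$ is $k$-Lipschitz on $\ell^2(\bz^d)$, and $h(\frac1k\one_{F_n})$ is the indicator of the event $F_n=F$. Hence $\PP(F_n=F)$ is within $k\varepsilon$ of $\E\,h(f(X_n+\cdot))$. The last quantity converges to its value at $n=0$, because $x\mapsto h(f(x+\cdot))$ is bounded and continuous.
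\end{proof}

\begin{proposition}\label{prV}
Suppose $\nu_n\to\mu$, and let $V_n$ be the real span of $\Delta_n$. Then $R_{m,n}^{-1}V_n\subset V_m$ for $m<n$, and $V_n=V_0$ for all large $n$. Moreover $R_{0,n}^{-1}w\to0$ for every $w\in V_0$.
\end{proposition}

\begin{proof}
Averaging \eqref{perm} over $b$ gives $R_{m,n}^{-1}w\in V_m$ for $w\in\Delta_n$. In particular $\dim V_n\le\dim V_0$. By Proposition \ref{prrec}, $V_n\supset V_0$ for large $n$, so equality holds.

Let $w\in\Delta_0$ and $E_n=\{x:|R_{0,n}^{-1}x|>\varepsilon\}$, so that $\nu_n(E_n)\to0$. By invariance of $\widetilde\nu_n$,
$$\PP(X_n+w\in T_n\cap E_n)\le\tfrac1k\widetilde\nu_n(T_n\cap E_n)=\nu_n(E_n).$$
On the other hand $\liminf\PP(X_n+w\in T_n)>0$ by Proposition \ref{prrec}. So for large $n$ there is a point $x$ with $x\notin E_n$ and $x+w\notin E_n$. Hence $|R_{0,n}^{-1}w|\le2\varepsilon$.
\end{proof}

\section{The quasi-product form}

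In this section and the next we assume $\nu_n\to\mu$. Merging finitely many initial triples, we arrange that $V_n=V$ for all $n$. Then $R_nV=V$. The space $V$ is spanned by integer vectors, so after a conjugation $V=\{0\}\times\br^r\subset\br^{d-r}\times\br^r$. Write $x=(x',x'')$ and $\pi x=x'$. Then
\begin{equation}\label{block}
R_{m,n}=\begin{bmatrix}R'_{m,n}&0\\ C_{m,n}&A_{m,n}\end{bmatrix},\qquad \lim_{n\to\infty}A_{m,n}^{-1}=0,
\end{equation}
the limit following from Proposition \ref{prV} and $R_{m,n}^{-1}=R_{0,m}R_{0,n}^{-1}$. The \emph{fibers} of a set $B\subset\bz^d$ are the sets $B_u=\{y:(u,y)\in B\}$, $u\in\pi B$. We allow $r=0$ and $r=d$; statements about a zero-dimensional factor are then trivial.

\begin{theorem}\label{thquasi}
Under these assumptions:
\begin{enumerate}
\item[(i)] Every fiber of $B_{m,n}$ is a complete residue system modulo $A_{m,n}\bz^r$.
\item[(ii)] The image measure $\pi\mu$ is generated by Hadamard triples $(R'_n,\pi B_n,L_n')$, with tails $\pi\nu_n$.
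\item[(iii)] $\mathcal Z(\pi\mu)=\emptyset$.
\end{enumerate}
\end{theorem}

Let $\xi''\in\bz^r$ and $w\in\Delta_n$. Replace $b$ by $\sigma_w(b)$ in the sum defining $M_{m,n}(\xi)$. By \eqref{perm} and $\Delta_m\subset\{0\}\times\bz^r$, we obtain
\begin{equation}\label{mask}
M_{m,n}(\xi)=e\big(\ip{\xi}{R_{m,n}^{-1}w}\big)\,M_{m,n}(\xi).
\end{equation}

\begin{lemma}\label{lemzero}
\textup{(i)} If $\xi''\in\bz^r\setminus\{0\}$, then $\widehat\nu_m(\xi)=0$ for every $m$.

\textup{(ii)} If $\ip{\eta}{w}\in\bz$ for all $w\in\Delta_n$, then $\eta\notin\mathcal Z(\nu_n)$.
\end{lemma}

\begin{proof}
(i) Choose a basis $w_1,\dots,w_r\in\Delta_0$ of $V$. It lies in $\Delta_n$ for large $n$. The numbers $\ip{\xi}{R_{m,n}^{-1}w_i}$ are not all zero, and they tend to zero as $n\to\infty$. So for large $n$ one of them is not an integer. Now apply \eqref{mask} and \eqref{FT}.

(ii) Suppose $\eta\in\mathcal Z(\nu_n)$. The projection of $e(-\ip{\eta}{x})\,d\nu_n(x)$ to the torus has no nonzero Fourier coefficient, so it vanishes. Thus
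$$\sum_ve(-\ip{\eta}{x+v})\,p_n(x+v)=0\qquad\text{for $\widetilde\nu_n$-almost every }x.$$
But at $x=X_n$ this sum almost surely equals $e(-\ip{\eta}{X_n})$.
\end{proof}

The next lemma is a counting argument from \cite{DHL19}.

\begin{lemma}\label{lemquot}
Let $(R,B,L)$ be a Hadamard triple, with $R$ as in \eqref{block} and diagonal blocks $R'$ and $A$. Suppose every fiber of $B$ has $|\det A|$ elements. Then $(R',\pi B,L')$ is a Hadamard triple for some $L'$ that depends only on $R$, $L$ and $r$.
\end{lemma}

\begin{proof}
Sort the elements $\ell\in L$ by the class of $\ell''$ modulo $A^T\bz^r$. Some class contains at least $\#L/|\det A|=\#\pi B$ elements. After translating $L$ and adding vectors $R^T(0,z)$, these elements take the form $(\ell',0)$. Let $L'$ be the set of these $\ell'$. We have $\ip{R^{-1}b}{(\ell',0)}=\ip{(R')^{-1}\pi b}{\ell'}$, and all fibers have the same size. So the vectors $\big(e(\ip{(R')^{-1}u}{\ell'})\big)_{u\in\pi B}$, $\ell'\in L'$, are mutually orthogonal. There are therefore exactly $\#\pi B$ of them.
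\end{proof}

\begin{proof}[Proof of Theorem \ref{thquasi}]
Write $R,A,B$ for $R_{m,n},A_{m,n},B_{m,n}$. Let $\xi''\in\bz^r\setminus A^T\bz^r$ and $\eta=R^{-T}\xi$. We claim that $M_{m,n}(\xi)=0$. If $\ip{\eta}{w}\notin\bz$ for some $w\in\Delta_n$, this follows from \eqref{mask}. Otherwise Lemma \ref{lemzero}(ii) gives $\ell\in\bz^d$ with $\widehat\nu_n(\eta+\ell)\ne0$. Since $(\xi+R^T\ell)''=\xi''+A^T\ell''$ is a nonzero integer vector, Lemma \ref{lemzero}(i) and \eqref{FT} give
$$0=\widehat\nu_m(\xi+R^T\ell)=M_{m,n}(\xi)\,\widehat\nu_n(\eta+\ell).$$
This proves the claim.

Here $\eta''=A^{-T}\xi''$, while $\eta'$ runs over $\br^{d-r}$ as $\xi'$ does. By linear independence of exponentials, $\sum_{y\in B_u}e(-\ip{A^{-T}\xi''}{y})=0$ for every $u\in\pi B$. So every nontrivial character of $\bz^r/A\bz^r$ sums to zero on $B_u$. The elements of $B_u$ are also distinct modulo $A\bz^r$, and (i) follows.

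By (i), $\pi b_n$ is uniform on $\pi B_n$. Hence (ii) follows from \eqref{X} and Lemma \ref{lemquot}.

For (iii), let $\eta'\in\br^{d-r}$. By Lemma \ref{lemzero}(ii), $\widehat\mu((\eta',0)+\ell)\ne0$ for some $\ell\in\bz^d$. Lemma \ref{lemzero}(i) forces $\ell''=0$, so $\widehat{\pi\mu}(\eta'+\ell')\ne0$.
\end{proof}

\section{Proof of the theorem}

It remains to find one spectrum for almost all of the conditional measures of $\mu$ along $V$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{LW97}}]\label{thLW}
Let $A$ be an expansive integer matrix and $D$ a complete residue system modulo $A\bz^r$. Then $\{\sum_{j\ge1}A^{-j}d_j:d_j\in D\}$ has positive measure and tiles $\br^r$ by a lattice contained in $\bz^r$.
\end{theorem}

The first part of the next lemma, and the device of adding a coordinate, are from \cite{DHL19,DL17}. Sequences $\iota\in\{0,\dots,N-1\}^\bn$ carry the uniform product measure.

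\begin{lemma}\label{lemrandom}
Let $A$ be an expansive integer matrix, and let $D_0,\dots,D_{N-1}$, $N\ge2$, be complete residue systems modulo $A\bz^r$. There is a lattice $\Gamma\subset\bz^r$ of finite index such that, for almost every $\iota$, the measure
$$\tau_\iota=\delta_{A^{-1}D_{\iota_1}}*\delta_{A^{-2}D_{\iota_2}}*\cdots$$
is normalized Lebesgue measure on a set that tiles by $\Gamma$.

Suppose also that, for some $F\subset\bz^r$ with $k$ elements, the sum $F+A^{j-1}D_{\iota_1}+\dots+D_{\iota_j}$ is direct for all $j$ and $\iota$. Then $[\bz^r:\Gamma]\ge k$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thLW} to $\operatorname{diag}(N,A)$ and the digit set $\bigcup_i\{i\}\times D_i$. We get a tile $T\subset[0,1]\times\br^r$ and a tiling lattice in $\bz^{1+r}$. The strip $[0,1]\times\br^r$ must be tiled by the lattice vectors with first coordinate zero. These form a group $\{0\}\times\Gamma$, and $\Gamma$ has finite index because $T$ is bounded. So almost every slice of $T$ tiles by $\Gamma$. Comparing volumes shows that the self-affine pieces of $T$ overlap in null sets, so the self-affine measure is normalized Lebesgue measure on $T$. Its conditional measure above $\sum_j\iota_jN^{-j}$ is $\tau_\iota$. This proves the first part.

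Under the additional hypothesis, the set
$$A^{-j}\big([0,1)^r+F+A^{j-1}D_{\iota_1}+\dots+D_{\iota_j}\big)$$
has volume $k$, and the uniform measure on it converges weakly to $\tau_\iota$. So the density of $\tau_\iota$ is at most $1/k$. For almost every $\iota$ its nonzero value is $1/[\bz^r:\Gamma]$.
\end{proof}

\begin{lemma}\label{lemvolume}
Let $\kappa$ be a probability measure on $\br^r$ carried by a set $T$ of volume at most $k$. Let $\Gamma\subset\bz^r$ have finite index $K\ge k$, and suppose $\widehat\kappa=0$ on $\Gamma^*\setminus\{0\}$. Then $K=k$, the set $T$ tiles by $\Gamma$, and $\kappa$ is normalized Lebesgue measure on $T$. In particular $\Gamma^*$ is a spectrum of $\kappa$.
\end{lemma}

\begin{proof}
The measure $\kappa$ projects to Haar measure on $\br^r/\Gamma$. So it has a density $f$ with $\sum_{\gamma\in\Gamma}f(\cdot+\gamma)=1/K$. Then $1=\int_Tf\le k/K\le1$, which forces $K=k$ and $f=\frac1k\one_T$.
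\end{proof}

Let $\kappa_x$ be the conditional law of $X_0''$ given $X_0'=x$. By Lemma \ref{lemzero}(i) and uniqueness of the Fourier transform in $x$, almost every $\widehat\kappa_x$ vanishes on $\bz^r\setminus\{0\}$. Hence almost every $\kappa_x$ is absolutely continuous. Continuity of translation in $L^1$ and dominated convergence then give, in total variation,
\begin{equation}\label{TV}
\|\mu*\delta_h-\mu\|\to0\qquad\text{as }h\to0\text{ in }V.
\end{equation}

Identify $V\cap\bz^d$ with $\bz^r$, and define the set of common tiling complements
$$\Sigma_n=\{J\subset\bz^r:\one_F*\one_J\equiv1\text{ for all }F\in\F_n\}.$$

\begin{lemma}\label{lemJ}
\textup{(i)} If $J\in\Sigma_0$ and $D$ is a fiber of $B_{0,n}$, then $A_{0,n}J+D\in\Sigma_n$.

\textup{(ii)} $\Sigma_n\subset\Sigma_0$ for all large $n$.

\textup{(iii)} $\Sigma_0\ne\emptyset$.
\end{lemma}

\begin{proof}
(i) Let $A=A_{0,n}$, let $D$ be the fiber above $u$, and let $F\in\F_n$. Since $F\subset V$, \eqref{types} says that $\one_{F^{(u,y)}}(z)=(\one_F*\one_D)(y+Az)$ for $y\in D$ and $z\in\bz^r$. As $D$ is a complete residue system,
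\begin{equation}\label{split}
\one_F*\one_D=\sum_{y\in D}\one_{y+AF^{(u,y)}},\qquad F^{(u,y)}\in\F_0 .
\end{equation}
In particular the sum $F+D$ is direct. Convolving \eqref{split} with $\one_{AJ}$ gives $\sum_{y\in D}\one_{y+A\bz^r}=1$.

(ii) Fix $G_0\in\F_0$. Finitely supported complex functions on $\bz^r$ form a Noetherian ring under convolution, namely the ring of Laurent polynomials. So the ideal generated by all $\one_F-\one_{G_0}$, $F\in\F_0$, is generated by those with $F$ in a finite list $G_1,\dots,G_s$. Thus $J\in\Sigma_0$ as soon as $\one_{G_i}*\one_J\equiv1$ for $0\le i\le s$. These finitely many sets lie in $\F_n$ for large $n$.

(iii) Let $J_n=(B_{0,n}-b_{0,n})\cap V$. This random set is a translate of a fiber and is independent of $F_n$. Fix $w\in\bz^r$. The set $R_{0,n}^{-1}(B_{0,n}+T_n)$ has full $\mu$-measure. By \eqref{TV} and \eqref{block}, it contains $X_0+R_{0,n}^{-1}w$ with probability tending to one. By \eqref{X}, this event says that $w+b_{0,n}-b'\in F_n$ for some $b'\in B_{0,n}$, that is, $w\in F_n+J_n$. Hence, for each $F\in\F_0$,
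$$\PP(F_n=F)\,\PP(w\notin F+J_n)\le\PP(w\notin F_n+J_n)\to0 .$$
The first factor has a positive limit, and $F+J_n$ is direct for large $n$ by \eqref{split}. So $(\one_F*\one_{J_n})(w)=1$ with probability tending to one. Any finite number of the conditions defining $\Sigma_0$ can therefore be met simultaneously. Compactness of $\{0,1\}^{\bz^r}$ finishes the proof.
\end{proof}

\begin{proposition}\label{prfiber}
There is a lattice $\Gamma\subset\bz^r$ of index $k$ such that $\Gamma^*$ is a spectrum of $\kappa_x$ for $\pi\mu$-almost every $x$.
\end{proposition}

\begin{proof}
If $r=0$, then $k=1$ and there is nothing to prove. Otherwise take $n$ so large that $\Sigma_n\subset\Sigma_0$ and $A=A_{0,n}$ satisfies $\|A^{-1}\|\le\frac12$ in the Euclidean norm. Let $D_0,\dots,D_{N-1}$ list the fibers of $B_{0,n}$, twice for each $u\in\pi B_{0,n}$. Let $\Gamma_n$ and $\tau_\iota$ be given by Lemma \ref{lemrandom}.

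Choose $J\in\Sigma_0$. Repeated use of Lemma \ref{lemJ}(i) and (ii) shows that
$$A^jJ+A^{j-1}D_{\iota_1}+\dots+D_{\iota_j}\in\Sigma_0$$
for all $j$ and $\iota$. So any $F\in\F_0$ satisfies the additional hypothesis of Lemma \ref{lemrandom}, and $[\bz^r:\Gamma_n]\ge k$.

For $\xi\in\br^r$ put
$$\Psi(\xi)=\int|\widehat\kappa_x(\xi)|^2\,d(\pi\mu)(x),\qquad
\psi_n(\xi)=\frac1N\sum_i|\widehat{\delta_{A^{-1}D_i}}(\xi)|^2 .$$
Given $\pi b_{0,n}$ and $X_n$, the variable $X_0'$ is determined, and $X_0''$ is uniform on a translate of $A^{-1}D$, where $D$ is the fiber above $\pi b_{0,n}$. Jensen's inequality therefore gives $\Psi\le\psi_n$. As $\Psi$ is continuous and $\Psi(0)=1$, there is $\delta>0$, independent of $n$, such that $\psi_n(\xi)\ge\Psi(\xi)>0$ for $|\xi|\le\delta$.

Let $\gamma\in\Gamma_n^*\setminus\{0\}$. Then
$$0=\E|\widehat\tau_\iota(\gamma)|^2=\prod_{j\ge0}\psi_n\big((A^{-T})^j\gamma\big).$$
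The factors tend to $1$ geometrically, so one of them vanishes. This has two consequences. First, $|\gamma|>\delta$. Second, if $|A^{-T}\gamma|\le\delta$, then $\psi_n(\gamma)=0$, and so $\Psi(\gamma)=0$.

By the first consequence, the lattices $\Gamma_n^*\supset\bz^r$ are $\delta$-separated. Their indices over $\bz^r$ are thus bounded, and only finitely many of them are distinct. Let $\Gamma$ equal $\Gamma_n$ for infinitely many $n$. Since $A_{0,n}^{-T}\to0$, the second consequence shows that $\Psi=0$ on $\Gamma^*\setminus\{0\}$. So almost every $\widehat\kappa_x$ vanishes there.

Finally, almost every $\kappa_x$ is carried by $\{y:(x,y)\in T_0\}$. This set meets each coset of $\bz^r$ in at most $k$ points, so its volume is at most $k$. Lemma \ref{lemvolume} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Merge and conjugate the triples as in Section 3. We have $\pi\nu_n\to\pi\mu$, so the Fourier transforms converge locally uniformly. By Theorem \ref{thquasi} and Proposition \ref{prinv}, $\pi\mu$ has a spectrum $\Lambda'\subset\bz^{d-r}$. Take $\Gamma$ from Proposition \ref{prfiber}.

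As in \cite{DJ07}, $\Lambda'\times\Gamma^*$ is then a spectrum of $\mu$. Orthogonality follows by integrating first against $\kappa_x$. If $f\in L^2(\mu)$ is orthogonal to all these exponentials, then for each $\gamma\in\Gamma^*$ the function
$$x\mapsto\int f(x,y)\,e(-\ip{\gamma}{y})\,d\kappa_x(y)$$
lies in $L^2(\pi\mu)$ and is orthogonal to the basis given by $\Lambda'$. So it vanishes, and hence $f=0$. Since $\Gamma$ has index $k$, the spectrum lies in $k^{-1}\bz^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\theta$ be the shift, so that the tails of $\mu_\omega$ are the measures $\mu_{\theta^n\omega}$. In (i), $\theta^{n_j}\omega\to\omega$ along some $n_j\to\infty$, and recurrence follows by continuity.

In (ii), the sequences for which \eqref{conv} converges form a shift-invariant Borel set, on which $\omega\mapsto\mu_\omega$ is Borel. Take a countable base of the weak topology. By Poincar\'e recurrence, for almost every such $\omega$, every basic open set containing $\mu_\omega$ contains $\mu_{\theta^n\omega}$ for infinitely many $n$. So $\omega$ is recurrent.
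\end{proof}

\begin{proof}[Proof of Theorem \ref{thcommon}]
We may assume $N\ge2$, and we regard $\omega$ as an element of $\{0,\dots,N-1\}^\bn$. Following \cite{DL17}, consider on $\br\times\br^d$ the Hadamard triple
$$R^\dagger=\operatorname{diag}(N,R),\quad B^\dagger=\bigcup_i\{i\}\times B(i),\quad L^\dagger=\{0,\dots,N-1\}\times L .$$
Its self-affine measure $\mu^\dagger$ has Lebesgue measure on $[0,1]$ as first marginal. The conditional measure above $t(\omega)=\sum_j\omega_jN^{-j}$ is $\mu_\omega$.

Apply the preceding results to $\mu^\dagger$. No merging is needed, since all tails are equal. Up to a $\widetilde{\mu^\dagger}$-null set, $T_0$ lies in $(0,1)\times\br^d$, so $V\subset\{0\}\times\br^d$. After a conjugation of $\br^d$ alone, $V$ is spanned by the last $r$ coordinate vectors. Let $\pi_0:\br^d\to\br^{d-r}$ forget these coordinates.

The fibers of $B(i)$ are fibers of $B^\dagger$. By Theorem \ref{thquasi}(i) and Lemma \ref{lemquot}, the measures $\pi_0\mu_\omega$ are the random convolutions of Hadamard triples $(R',\pi_0B(i),L')$ with a common $L'$. By Theorem \ref{thquasi}(iii), every $\eta\in\br^{d-r}$ admits $(\ell_0,\ell)\in\bz\times\bz^{d-r}$ with
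$$0\ne\widehat{\mu^\dagger}(\ell_0,\eta+\ell,0)=\E\big[e(-\ell_0t(\omega))\,\widehat{\pi_0\mu_\omega}(\eta+\ell)\big].$$
Thus $\E|\widehat{\pi_0\mu_\omega}(\eta+\ell)|^2>0$. Proposition \ref{prinv}, in which now $\Phi_n=\Phi_0$, gives a set $\Lambda'$ that is a spectrum of almost every $\pi_0\mu_\omega$.

For almost every $\omega$, the conditional measures of $\mu_\omega$ over $\pi_0\mu_\omega$ are the measures $\kappa_{(t(\omega),x)}$. By Proposition \ref{prfiber}, almost all of them have the spectrum $\Gamma^*$. As before, $\Lambda'\times\Gamma^*$ is a spectrum of $\mu_\omega$.
\end{proof}

\section{Sequences without recurrence}

Consider a sequence from a finite contracting family with complete digit sets. A nonzero $\ell\in\bz^d$ lies outside $R_{m,n}^T\bz^d$ for large $n$, so $\widehat\nu_m(\ell)=0$ by \eqref{FT}. Hence $\widetilde\nu_m$ is Lebesgue measure and $p_m$ is the density of $\nu_m$. By \eqref{X}, the identity \eqref{refine} now always holds.

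Dutkay and Lai \cite{DL14} proved that the density of an absolutely continuous spectral measure is a constant multiple of an indicator function. Since $\sum_vp_n(\cdot+v)=1$, it follows that
\begin{equation}\label{flat}
\nu_n\text{ spectral}\ \Longrightarrow\ p_n=k_n^{-1}\one_{E_n}\ \text{ with $k_n$ an integer and }|E_n|=k_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thexample}]
Let $R=\operatorname{diag}(2,3)$, $L=\{0,1\}\times\{0,1,2\}$, and
\begin{align*}
B(0)&=\{0,1\}\times\{0,2,4\},\\
B(1)&=\{(0,0),(0,2),(2,4),(1,1),(1,3),(1,5)\}.
\end{align*}
Both digit sets are complete modulo $R\bz^2$, so both triples are Hadamard. Take $\omega=0^{n_1}1\,0^{n_2}1\cdots$ with $n_j=4^{j+1}$. The operators $W_if(x)=\sum_{b\in B(i)}f(Rx-b)$ have norm one on $L^1$, and $W_i$ is the effect on densities of prefixing the letter $i$.

Let $K=[0,1]\times[0,2]$. Then $W_1\one_K=\one_S$, where
$$S=\big([0,\tfrac12]\times[0,\tfrac43]\big)\cup\big([\tfrac12,1]\times[\tfrac13,\tfrac73]\big)\cup\big([1,\tfrac32]\times[\tfrac43,2]\big).$$
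This set tiles by $\bz\times2\bz$. Hence $W_0^m\one_S=\one_{S_m}$, where
$$S_m=R^{-m}\big(S+\{0,1,\dots,2^m-1\}\times\{0,2,\dots,2\cdot3^m-2\}\big).$$
The set $S_m$ has area $2$ and lies in $[0,1+2^{-m-1}]\times[0,2+3^{-m-1}]$. So $\|\one_{S_m}-\one_K\|_1\le2^{2-m}$. It follows that, as $i\to\infty$, the functions $(W_0^{n_j}W_1)\cdots(W_0^{n_i}W_1)\one_K$ converge in $L^1$ to a function $g_j$ with
\begin{equation}\label{gj}
g_j=W_0^{n_j}W_1g_{j+1},\qquad\|g_j-\one_K\|_1\le2^{3-n_j}.
\end{equation}
The density of the tail beginning with $0^{n_j}1$ is $g_j/2$.

The set $S_m$ contains both $P=[0,2^{-m-1}]\times[1-\frac23 3^{-m},1]$ and $P+(1,1)$. The first comes from the first rectangle of $S$ and the translation $(0,3^m-1)$. The second comes from the third rectangle and the translation $(2^m-1,2\cdot3^m-2)$. Since $(0,0)$ and $(1,1)$ belong to $B(1)$, we get $W_1\one_{S_m}\ge2$ on a set of area $6^{-m}/18$. By \eqref{gj},
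$$\|W_1g_j-W_1\one_{S_{n_j}}\|_1\le2^{3-n_{j+1}}=8\cdot16^{-n_j}<6^{-n_j}/18 .$$
Therefore $\|W_1g_j\|_\infty>1$ for every $j$.

Every tail has density $f/2$, where $f=W_0^mW_1g_{j+1}$ for some $j\ge1$ and $0\le m\le n_j$. As $W_0g(x)\ge g(Rx)$ for $g\ge0$, we have $\|f\|_\infty>1$. If the tail were spectral, \eqref{flat} would then give $f=2\cdot\one_E$ with $|E|=1$, and so $\|f-\one_{S_m}\|_1\ge1$. But \eqref{gj} gives $\|f-\one_{S_m}\|_1\le2^{3-n_{j+1}}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtile}]
By \eqref{refine},
$$\phi(\nu_{n-1})=\frac1{\#B_n}\int\Big(\sum_{b\in B_n}p_n(y-b)\Big)^2dy\ge\int p_n^2\,dy=\phi(\nu_n),$$
with equality exactly when the translates in (ii) are mutually singular. So (ii) says that $\phi(\nu_n)$ is eventually constant.

(i)$\Rightarrow$(ii). For a spectral tail, \eqref{flat} gives $\phi(\nu_n)=1/k_n$. The integers $k_n$ are bounded because the supports are. So the monotone sequence $\phi(\nu_n)$ takes some value infinitely often, and is eventually constant.

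(ii)$\Rightarrow$(iii). Delete finitely many terms, so that Proposition \ref{prstable} applies. The supports are uniformly bounded, so $\F_n$ takes finitely many values. Hence, for every large $m$, there are infinitely many $n>m$ with $\F_n=\F_m$. Fix such $m$ and $n$, and write $R=R_{m,n}$ and $B=B_{m,n}$. By \eqref{types}, each $F\in\F_m$ satisfies
$$\one_F*\one_B=\sum_{b\in B}\one_{b+RF^b},\qquad F^b\in\F_m .$$
By induction on $j$, the sum $F+B+RB+\dots+R^{j-1}B$ is direct for all $F\in\F_m$.

Apply Lemma \ref{lemrandom} with $D_0=D_1=B$. The self-affine measure $\tau^{(n)}$ of $(R,B)$ is normalized Lebesgue measure on a set tiling by a lattice $\Gamma_n\subset\bz^d$ of index at least $k$. This measure is generated by the periodic repetition of the triples with indices $m+1,\dots,n$. So its support lies in a fixed compact set, which bounds the index, and $\tau^{(n)}\to\nu_m$. One lattice $\Gamma$ therefore occurs for infinitely many $n$, and $\widehat\nu_m=0$ on $\Gamma^*\setminus\{0\}$. Since $\nu_m$ is carried by $T_m$ and $|T_m|=k$, Lemma \ref{lemvolume} gives (iii).

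(iii)$\Rightarrow$(i) is Fuglede's theorem on lattice tiles \cite{Fug74}.
\end{proof}

\begin{thebibliography}{DHL19}

\bibitem[AFL19]{AFL19} L.-X. An, X.-Y. Fu and C.-K. Lai, On spectral Cantor--Moran measures and a variant of Bourgain's sum of sine problem, \emph{Adv. Math.} 349 (2019), 84--124.

\bibitem[CCR96]{CCR} D. Cerveau, J.-P. Conze and A. Raugi, Ensembles invariants pour un op\'erateur de transfert dans $\br^d$, \emph{Bol. Soc. Brasil. Mat.} 27 (1996), 161--186.

\bibitem[DHL19]{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, Hadamard triples generate self-affine spectral measures, \emph{Trans. Amer. Math. Soc.} 371 (2019), 1439--1481; first version arXiv:1506.01503.

\bibitem[DJ07]{DJ07} D. E. Dutkay and P. E. T. Jorgensen, Fourier frequencies in affine iterated function systems, \emph{J. Funct. Anal.} 247 (2007), 110--137.

\bibitem[DL14]{DL14} D. E. Dutkay and C.-K. Lai, Uniformity of measures with Fourier frames, \emph{Adv. Math.} 252 (2014), 684--707.

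\bibitem[DL17]{DL17} D. E. Dutkay and C.-K. Lai, Spectral measures generated by arbitrary and random convolutions, \emph{J. Math. Pures Appl.} 107 (2017), 183--204; arXiv:1509.04511.

\bibitem[Fug74]{Fug74} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, \emph{J. Funct. Anal.} 16 (1974), 101--121.

\bibitem[JP98]{JP98} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, \emph{J. Anal. Math.} 75 (1998), 185--228.

\bibitem[{\L}W02]{LaW02} I. {\L}aba and Y. Wang, On spectral Cantor measures, \emph{J. Funct. Anal.} 193 (2002), 409--420.

\bibitem[LW97]{LW97} J. C. Lagarias and Y. Wang, Integral self-affine tiles in $\br^n$. II. Lattice tilings, \emph{J. Fourier Anal. Appl.} 3 (1997), 83--102.

\bibitem[LMW22]{LMW} W. Li, J. J. Miao and Z. Wang, Spectrality of infinite convolutions and random convolutions, arXiv:2206.07342.

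\bibitem[LiW22]{LiW} W. Li and Z. Wang, The spectrality of infinite convolutions in $\br^d$, arXiv:2210.08462.

\bibitem[MLZ25]{MLZ} J. J. Miao, H. Liu and H. Zhao, Existence and spectrality of random measures generated by infinite convolutions, arXiv:2504.15744.

\bibitem[MZ26]{MZ} J. J. Miao and H. Zhao, Spectrality and eigen sets of infinite convolutions and random measures generated by admissible pairs, arXiv:2608.25018.

\bibitem[Str00]{Str00} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, \emph{J. Anal. Math.} 81 (2000), 209--238.

\bibitem[Tao04]{Tao04} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, \emph{Math. Res. Lett.} 11 (2004), 251--258.

\end{thebibliography}

\end{document}
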